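\documentclass[amsmath,amssymb,aps,prb,twocolumn,10pt]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\pf}{\noindent\textit{Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Delocalizing the Entire Complex Spectrum of Disordered Hatano-Nelson Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The right eigenstates of a Hatano-Nelson ring with uncorrelated disorder are in general subexponentially localized, and recent work has produced delocalized states at isolated energies. We show that the complex spectrum can be delocalized as a whole. For any bounded uncorrelated disorder we construct a stationary random potential that differs from it on an arbitrarily small fraction of the sites, and whose eigenstates have a ratio of largest to smallest amplitude bounded independently of the system size. For real disorder this holds at all energies a fixed distance off the real axis. For binary disorder of any strength and sufficiently weak backward hopping it holds for all $N$ eigenstates. The same random sequence serves all disorder strengths and all nonreciprocities. An amplitude ratio $e^R$ is reached by changing a fraction of order $1/R$ of the sites, at an entropy cost of order $1/R^2$ per site, and we prove that both orders are optimal. With nonzero backward hopping, Markov and random-polymer disorder can delocalize only finitely many of these energies.
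\end{abstract}

\maketitle

\section{Introduction}

Disorder localizes waves in one dimension \cite{Anderson}. Correlations in the potential can spare isolated energies, as in the random dimer model and its polymer generalizations \cite{DWP,JSS}. In a Hermitian chain they can hardly do more: by Kotani's theorem, an ergodic potential with finitely many values has no absolutely continuous spectrum unless it is periodic \cite{Kotani}.

Nonreciprocal hopping changes the picture. The spectrum of the Hatano-Nelson ring develops loops in the complex plane \cite{HN96,GK,FZ}, and on these loops the product of the left and right eigenvectors is extended \cite{HN98}. The right eigenvector itself is not. The logarithm of its modulus performs a random walk, which gives the subexponential localization found by Silvestrov \cite{Silvestrov}. This behavior has recently been linked, through the spectral winding, to random Dirac criticality \cite{LZZ}.

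Ghosh and Flach \cite{GF} found an exception. In the unidirectional chain with binary disorder $\pm h$, two of the $N$ eigenstates have constant modulus as long as $h$ is smaller than the hopping. Kim, Ghosh and Flach \cite{KGF} extended this to potentials lying on a circle in the complex plane. They also showed how to tailor a potential that hosts one prescribed eigenstate in a general lattice, and they observed that the coincidence with the spectral transition in Ref.~\cite{GF} is lost for unequal weights. In a Hermitian setting, Crowley, Laumann and Gopalakrishnan \cite{CLG} showed that strongly hyperuniform couplings stop the random walk of a zero mode. Each of these constructions targets isolated energies.

Here we stop the random walk at all energies simultaneously, in both unidirectional and bidirectional chains. The potential remains random and can be as close as desired to any given bounded uncorrelated disorder. We determine, up to constant factors, the smallest change of the disorder that achieves this. We also show that disorder with finite memory cannot achieve it once backward hopping is present.

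Section II defines the model and proves the main result. Section III establishes its optimality, Sec.~IV treats disorder with finite memory, and Sec.~V treats generalized boundary conditions. Section VI concludes.

\section{Model and results}

We study a ring of $N\ge3$ sites,
\begin{equation}
H=\sum_{n=1}^{N}\left(h\sigma_n a_n^\dagger a_n-a_n^\dagger a_{n+1}-s\,a_{n+1}^\dagger a_n\right),
\label{ham}
\end{equation}
with $a_{N+1}=a_1$, disorder strength $h>0$ and backward hopping $0\le s<1$. The reference disorder consists of independent $\sigma_n$ with a law $P$. Its support $\cS$ lies in the closed unit disc of the complex plane and has at least two points. The model of Ref.~\cite{GF} has $s=0$ and equally likely $\sigma_n=\pm1$.

A right eigenvector is an $N$-periodic solution of
\begin{equation}
\psi_{n+1}=(h\sigma_n-E)\psi_n-s\psi_{n-1}.
\label{rec}
\end{equation}
Every eigenvalue obeys $|E|\le h+2$. We measure delocalization by
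\begin{equation}
R(\psi)=\ln\frac{\max_n|\psi_n|}{\min_n|\psi_n|}.
\end{equation}
A bound on $R$ is a strong property. In particular, the participation number satisfies
\begin{equation}
PN=\frac{\left(\sum_n|\psi_n|^2\right)^2}{\sum_n|\psi_n|^4}\ge Ne^{-2R(\psi)}.
\label{PN}
\end{equation}

A \emph{word} $w$ is a finite string of $|w|$ letters from $\cS$. Let $J_w$ be the tridiagonal matrix with diagonal $hw_1,hw_2,\dots$ and both off-diagonals equal to $-\sqrt s$. It has the spectrum of the open chain built on $w$. Put
\begin{equation}
\delta(E)=\inf_w\left\|(J_w-E)^{-1}\right\|^{-1},
\end{equation}
and call $E$ \emph{regular} if $\delta(E)>0$. The function $\delta$ is continuous. The hopping part of $J_w$ is Hermitian with norm at most $2\sqrt s$, so
\begin{align}
\delta(E)&\ge\dist(E,h\cS)-2\sqrt s,\nonumber\\
\delta(E)&\ge\dist\left(E,[-2\sqrt s,2\sqrt s]\right)-h,\label{delta}\\
\delta(E)&\ge|\mathrm{Im}\,E|\quad\text{if $\cS$ is real}.\nonumber
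\end{align}
Thus, for real disorder, every nonreal energy is regular.

We compare a stationary law $\mu$ of sequences in $\cS$ with the reference disorder in two ways. The \emph{defect density} $\varepsilon(\mu)$ is the infimum of $\mathrm{Prob}(\sigma_0\ne\sigma^0_0)$ over stationary couplings of $\sigma\sim\mu$ with an uncorrelated sequence $\sigma^0$. The \emph{entropy cost} $\cI(\mu)$ is the relative entropy per site of $\mu$ with respect to the uncorrelated law. For fair binary disorder, $\cI$ equals $\ln2$ minus the entropy per site. The two quantities obey Marton's inequality \cite{Marton},
\begin{equation}
2\varepsilon(\mu)^2\le\cI(\mu).
\label{marton}
\end{equation}
To see this, couple the law of $\sigma_n$, given its past, optimally to $P$, using fresh randomness at each site. The resulting $\sigma^0_n$ are independent, and Pinsker's and Jensen's inequalities give Eq.~(\ref{marton}).

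\subsection{Complete Delocalization}

The mechanism is easy to see for $s=0$ and equal numbers of $\sigma_n=+1$ and $-1$. Then $|h-E|\,|h+E|=1$, and Eq.~(\ref{rec}) gives
\begin{equation}
\ln\left|\frac{\psi_{n+1}}{\psi_1}\right|=(\sigma_1+\dots+\sigma_n)\ln|h-E|.
\label{walk}
\end{equation}
The two states of Ref.~\cite{GF} are those for which the last factor vanishes. One can instead keep the first factor bounded, as in Ref.~\cite{CLG}. For example, a random sequence of the dimers $(+,-)$ and $(-,+)$ delocalizes every eigenstate.

For $s>0$ this no longer works (Sec.~IV). The increments of $\ln|\psi_n|$ then depend on all the letters, in a different way at each energy, and a continuum of random walks has to be confined at once. Our main result is that this is possible.

\begin{theorem}
For every integer $\ell\ge1$ there is a stationary ergodic law $\mu_\ell$, independent of $h$ and $s$, with
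\begin{equation}
\varepsilon(\mu_\ell)\le\frac{8}{\ell},\qquad\cI(\mu_\ell)\le\frac{128}{\ell^2},
\label{cost}
\end{equation}
and with the following property. Close any $N$ consecutive letters of any sequence in its support into the ring (\ref{ham}). Then every right or left eigenvector whose eigenvalue has $\delta(E)\ge\delta_0>0$ satisfies
\begin{equation}
R(\psi)\le K\ell,
\end{equation}
where $K$ depends only on $h$ and $\delta_0$.
\end{theorem}

The proof occupies the next three subsections. In Sec.~II.E we give explicit parameter ranges in which the theorem covers all $N$ eigenstates.

\subsection{Eigenstates and Determinants}

Fix $E$ with $\delta(E)\ge\delta_0>0$ and define
\begin{equation}
D_w=\det(J_w-E),\qquad F(w)=\ln|D_w|,
\end{equation}
with $D_w=1$ for the empty word. For a concatenation $uv$ we have
\begin{equation*}
D_{uv}=D_uD_v(1-sg_ug_v),
\end{equation*}
where $g_u$ is the last diagonal element of $(J_u-E)^{-1}$ and $g_v$ is the first diagonal element of $(J_v-E)^{-1}$. Moreover, $(1-sg_ug_v)^{-1}=1+sgg_v$, where $g$ is the diagonal element of $(J_{uv}-E)^{-1}$ at the last site of $u$. All three elements are bounded by $1/\delta_0$. Hence
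\begin{equation}
|F(uv)-F(u)-F(v)|\le\kappa\equiv\ln\left(1+s/\delta_0^2\right).
\label{add}
\end{equation}

The transfer matrix of a word of length $n$ is
\begin{equation}
M_w=M_{w_n}\cdots M_{w_1},\quad
M_\sigma=\begin{pmatrix}h\sigma-E&-s\\1&0\end{pmatrix}.
\end{equation}
Its upper left entry is $D_w$ and its determinant is $s^{n}$. We write $w^k$ for the word $w$ repeated $k$ times.

\begin{lemma}
(a) The eigenvalues of $M_w$ have different moduli. The larger one, $\Lambda_w$, satisfies $|F(w)-\ln|\Lambda_w||\le\kappa$.

(b) If $\psi$ is an eigenvector of $H$ with eigenvalue $E$, then for $1\le m\le n\le N+1$
\begin{equation}
\Big|\ln|\psi_n/\psi_m|-F(\sigma_m\dots\sigma_{n-1})\Big|\le\kappa.
\label{psiF}
\end{equation}
\end{lemma}

\pf (a) For $s=0$ the eigenvalues are $D_w\neq0$ and $0$, and $D_{w^k}=D_w^k$. Let $s>0$. If the moduli were equal, Eq.~(\ref{rec}) on the periodic repetition of $w$ would have a solution for which $\chi_n=s^{-n/2}\psi_n$ has periodic modulus. Restricted to $w^k$, the vector $\chi$ has norm of order $\sqrt k$, while $(J_{w^k}-E)\chi$ stays bounded. This contradicts regularity.

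It follows that $D_{w^k}=c\Lambda_w^k+c'(s^{|w|}/\Lambda_w)^k$. The corner element of the resolvent is bounded by $1/\delta_0$, which gives
\begin{equation}
|D_{w^k}|\ge\delta_0\,s^{(k|w|-1)/2}.
\label{corner}
\end{equation}
The smaller eigenvalue has modulus below $s^{|w|/2}$, so $c\ne0$. Therefore $F(w^k)/k\to\ln|\Lambda_w|$, and Eq.~(\ref{add}) completes the proof of (a).

(b) Let $w=\sigma_1\dots\sigma_N$. The matrix $M_w$ has the eigenvector $(\psi_1,\psi_0)^T$ with eigenvalue $1$, and its other eigenvalue is $s^N<1$. Hence $M_w^k(1,0)^T$ converges to a multiple $b\,(\psi_1,\psi_0)^T$. By the proof of (a), the limit $b\psi_1$ of its first component $D_{w^k}$ is nonzero. Applying $M_v$ for a prefix $v$ of $w$ gives $D_{w^kv}\to b\psi_{|v|+1}$, and by Eq.~(\ref{add}) none of these limits vanishes. Taking the ratio of two of them and using Eq.~(\ref{add}) yields Eq.~(\ref{psiF}). \done

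It now suffices to find disorder on which $F(w)$ stays within a bounded distance of a linear function of $|w|$, for all regular energies together.

\subsection{Balanced Disorder}

We first confine countably many local observables. Building sequences of large entropy by repeated selection of blocks goes back to Grillenberger \cite{Grillenberger}; see also Ref.~\cite{DS}, and Ref.~\cite{BCB} for the notion of balanced sequences. Our selection rule is a pigeonhole argument of the kind used in discrepancy theory \cite{Beck}. What we need in addition is a bound that grows only polynomially with the range of the observable, together with the sharp dependence on $\ell$.

\begin{lemma}
For $i=1,2,\dots$ let $\varphi_i$ be a real function of $i$ letters with $|\varphi_i|\le1$ and
\begin{equation*}
|\varphi_i(w)-\varphi_i(w')|\le i^2\max_n|w_n-w'_n|.
\end{equation*}
For every integer $\ell\ge1$ there is a stationary ergodic law $\mu$ with $\cI(\mu)\le128/\ell^2$ such that
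\begin{equation}
\bigg|\sum_{a\le n<b}\Big[\varphi_i(\sigma_n\dots\sigma_{n+i-1})-\langle\varphi_i\rangle_\mu\Big]\bigg|\le84\,\ell\,i^4
\label{bal}
\end{equation}
for every sequence in its support and all $i$, $a$, $b$.
\end{lemma}

\pf Subtract from each $\varphi_i$ its mean under the uncorrelated law. Then $|\varphi_i|\le2$ and its variance is at most $1$. Let $Y_i(w)$ be the sum of $\varphi_i$ over all windows of $i$ consecutive letters inside $w$. We choose closed sets $W_j$ of words of length $L_j=2^j\ell^2$, such that each word of $W_j$ consists of two words of $W_{j-1}$. We call the words of $W_j$ blocks of level $j$, and denote by $\pi_j$ the probability of $W_j$ under the uncorrelated law.

\emph{Level $0$.} Let $W_0$ contain the words of length $\ell^2$ whose prefixes $v$ all satisfy $|Y_i(v)|\le4\ell i^2$ for every $i$. Windows whose starting points agree modulo $i$ are disjoint, hence independent, and each of the $i$ classes contains at most $\ell^2/i$ windows. Doob's inequality, applied to each class, bounds the root mean square of $\max_v|Y_i(v)|$ by $2\ell\sqrt i$. The $i$th condition therefore fails with probability at most $1/(4i^3)$, and $\pi_0\ge1/2$.

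Consider the windows that start in some subinterval of a level-$0$ block. Those contained in the block contribute a difference of two prefix sums, and at most $i-1$ others overhang its end. Whatever follows the block, we thus have
\begin{equation}
\left|\sum\varphi_i\right|\le10\,\ell\,i^2
\label{level0}
\end{equation}
for the sum over these windows.

\emph{Level $j\ge1$.} Put $b_j=\lfloor2^{j/2}\rfloor$. To each concatenation $w$ of two words of $W_{j-1}$ we attach a label that records two kinds of data.

First, for each $i\le b_j$, it records an interval of length $\ell2^{-j}$ containing $Y_i(w)$. By Eq.~(\ref{level0}), $|Y_i(w)|\le10\ell4^j$, so $20\cdot8^j$ intervals suffice.

Second, for each of the first $b_j$ and the last $b_j$ letters, it records a square of diameter at most $8^{-j}$ containing that letter. Here $(3\cdot8^j)^2$ squares suffice.

There are at most $2^{(11+15j)b_j}$ labels. Let $W_j$ be the set of concatenations compatible with the most probable one, the intervals and squares being closed. Then $\pi_j\ge\pi_{j-1}^2\,2^{-(11+15j)b_j}$, and consequently
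\begin{equation}
\frac{-\ln\pi_j}{L_j}\le\frac{\ln2}{\ell^2}\bigg[1+\sum_{k\ge1}\frac{11+15k}{2^{k/2}}\bigg]<\frac{128}{\ell^2}.
\label{pij}
\end{equation}

\emph{The law.} Let $X_j$ be the set of two-sided sequences that can be cut into blocks of level $j$. These sets are compact, shift invariant and decreasing in $j$. Concatenate independent blocks, each drawn from the uncorrelated law conditioned on $W_j$, and shift the result by a uniformly random offset. This gives a stationary law on $X_j$ with $\cI\le-\ln\pi_j/L_j$.

The functional $\cI$ is affine and lower semicontinuous \cite{Georgii}. A weak limit point of these laws therefore lives on $X=\bigcap_jX_j$ and has $\cI\le128/\ell^2$. The minimizers of $\cI$ among the stationary laws on $X$ form a nonempty compact face. We take for $\mu$ an extreme point of this face, which is ergodic.

\emph{The bound.} Fix $i$ and write $\lambda_i=\langle\varphi_i\rangle_\mu$. Let $j_0\ge1$ be the first level with $b_{j_0}\ge i$, so that $2^{j_0}\le2i^2$. For $j\ge j_0$, consider the sum of $\varphi_i$ over the windows that start in a given level-$j$ block of a sequence in $X_j$.

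The windows inside the block contribute $Y_i$, which the label fixes to within $\ell2^{-j}$. The remaining $i-1$ windows involve only recorded letters of this block and the next. Their total is fixed to within $i^38^{-j}\le2^{-j}$. All these block sums thus lie in one interval of length $2\ell2^{-j}$. By the ergodic theorem the interval contains $L_j\lambda_i$, so
\begin{equation}
|\text{block sum}-L_j\lambda_i|\le2\ell\,2^{-j}.
\label{levelj}
\end{equation}
In the same way, Eq.~(\ref{level0}) gives $\ell^2|\lambda_i|\le10\ell i^2$.

Now cut a sequence in $X$ into blocks of a level with $L_j>b-a$, and subdivide these into blocks of all lower levels. The interval $[a,b)$ splits into at most two end pieces, each inside one block of level $j_0$, and at most two complete blocks of each level $j\ge j_0$. An end piece meets at most $2i^2$ blocks of level $0$, so it contributes at most $40\ell i^4$ to Eq.~(\ref{bal}). By Eq.~(\ref{levelj}), the complete blocks contribute at most $4\ell$ in total. \done

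\subsection{Proof of the Main Result}

For $x\in[-1,1]^4$ define
\begin{align}
A_w(x)&=x_1\,\mathrm{diag}(w)-x_2\Delta-(x_3+ix_4),\nonumber\\
B_w(x)&=A_w(x)^\dagger A_w(x)/25,
\end{align}
where $\Delta$ is the adjacency matrix of the open chain. Since $\|A_w\|\le5$, we have $0\le B_w\le1$. Let $B(x)$ be the same operator on the infinite chain. Let $\varphi_{k,x}(n)$ be the diagonal element of $T_k(B(x))$ at site $n$, where $T_k$ is the Chebyshev polynomial of degree $k\ge1$.

This observable is real and bounded by $1$. It is a sum over closed paths of at most $2k$ steps, so it depends only on $\sigma_{n-k},\dots,\sigma_{n+k}$. It is a polynomial of degree at most $2k$ in each component of $x$.

It is also Lipschitz in the letters, with constant $k^2$. Indeed, $\|B-B'\|\le\max_n|\sigma_n-\sigma_n'|$ for two sequences, and the Chebyshev recursion gives
\begin{multline*}
T_k(B)-T_k(B')=U_{k-1}(B)(B-B')\\+2\sum_{m=1}^{k-1}U_{k-1-m}(B)(B-B')T_m(B').
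\end{multline*}
Here the Chebyshev polynomials of the second kind obey $\|U_m(B)\|\le m+1$, so the norm of the right side is at most $k^2\|B-B'\|$.

For each $k$, let $x$ run over the grid of spacing $1/(16k^2)$ in $[-1,1]^4$. List the resulting functions in order of increasing $k$, after two zero functions. A function of degree $k$ then receives an index $i$ with $2k+1\le i\le Ck^9$, where $C$ is an absolute constant. The list satisfies the hypotheses of Lemma~2. Let $\mu_\ell$ be the law which that lemma provides. It does not depend on $h$, $s$ or $E$, and Eq.~(\ref{cost}) follows from Eq.~(\ref{marton}).

For a fixed sequence and interval, the centered sum of $\varphi_{k,x}$ is a polynomial in $x$. By Markov's inequality for polynomials, each partial derivative is at most $4k^2$ times its maximum modulus on the cube. That maximum is therefore at most twice the maximum on the grid, and Eq.~(\ref{bal}) extends to all $x$.

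The diagonal elements of $T_k(B_w)$ agree with $\varphi_{k,x}(n)$ except at $2k$ or fewer sites near the ends of $w$. For every word $w$ occurring in the support of $\mu_\ell$ we conclude that
\begin{equation}
\Big|\Tr T_k(B_w(x))-|w|\langle\varphi_{k,x}\rangle_{\mu_\ell}\Big|\le C'\ell k^{36},
\label{cheb}
\end{equation}
with another absolute constant $C'$.

Now let $|E|\le\rho\equiv h+2$ and $\delta(E)\ge\delta_0$. At the point $x=(h,\sqrt s,\mathrm{Re}\,E,\mathrm{Im}\,E)/\rho$ we have $J_w-E=\rho A_w(x)$, and so
\begin{equation}
F(w)=|w|\ln(5\rho)+\tfrac12\Tr\ln B_w(x).
\end{equation}
The spectrum of $B_w(x)$ lies in $[(\delta_0/5\rho)^2,1]$. Choose a smooth function on $[-1,1]$ that equals $\frac12\ln y$ on this interval. Its Chebyshev coefficients $c_k$ decay faster than any power of $k$. Multiplying Eq.~(\ref{cheb}) by $c_k$ and summing, we obtain
\begin{equation}
\big|F(w)-|w|\lambda(E)\big|\le K_1\ell.
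\label{linear}
\end{equation}
Here $\lambda(E)=\ln(5\rho)+c_0+\sum_{k\ge1}c_k\langle\varphi_{k,x}\rangle_{\mu_\ell}$, and $K_1$ depends only on $h$ and $\delta_0$.

Suppose that $E$ is an eigenvalue of the ring. Equation (\ref{psiF}) with $m=1$ and $n=N+1$ gives $|F(\sigma_1\dots\sigma_N)|\le\kappa$. By Eq.~(\ref{linear}), $N|\lambda(E)|\le K_1\ell+\kappa$. Applying Eqs.~(\ref{psiF}) and (\ref{linear}) to any pair of sites then gives
\begin{equation}
R(\psi)\le2K_1\ell+2\kappa.
\label{final}
\end{equation}
Since $\kappa\le\ln(1+\delta_0^{-2})$, this is the claimed bound. Left eigenvectors are right eigenvectors of the reflected ring, and $F$ is invariant under reversal of a word, so they obey the same bound. This proves Theorem~1. \done

\subsection{Participation Number and Winding Number}

\begin{corollary}
Assume one of the following conditions.

(i) $2h<(1-\sqrt s)^2$.

(ii) $\cS$ is finite, its smallest weight is $p$, and
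\begin{equation}
(3\sqrt s)^{p}\,(2h+3\sqrt s)^{1-p}<1.
\label{whole}
\end{equation}
Then there is a constant $K$ such that, for all large $\ell$ and almost every realization of $\mu_\ell$, every eigenstate of every sufficiently large ring has $R(\psi)\le K\ell$ and $PN\ge e^{-2K\ell}N$.
\end{corollary}

\pf By Theorem~1 and Eq.~(\ref{PN}), it suffices to bound $\delta(E)$ from below on the spectrum.

(i) The clean ring is a normal matrix with eigenvalues $-e^{ik}-se^{-ik}$, so every eigenvalue of $H$ lies within $h$ of this ellipse. For real $\theta$,
\begin{multline*}
|e^{ik}+se^{-ik}-2\sqrt s\cos\theta|\\=|e^{ik}-\sqrt se^{i\theta}|\,|e^{ik}-\sqrt se^{-i\theta}|\ge(1-\sqrt s)^2.
\end{multline*}
Equation (\ref{delta}) gives $\delta(E)\ge(1-\sqrt s)^2-2h$.

(ii) For $s>0$, conjugation by $\mathrm{diag}(1,\sqrt s)$ turns $M_\sigma$ into a matrix of norm at most $|h\sigma-E|+\sqrt s$. The transfer matrix of the ring has the eigenvalue $1$, so
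\begin{equation*}
1\le\prod_{n=1}^N\left(|h\sigma_n-E|+\sqrt s\right).
\end{equation*}
For $s=0$ this holds with equality. If $\delta(E)<\delta_0$, then $E$ is within $2\sqrt s+\delta_0$ of some value $h\sigma$. By Eq.~(\ref{cost}) and the ergodic theorem, each value occupies at least a fraction $p'=p-9/\ell$ of a large ring. Thus
\begin{equation*}
1\le(3\sqrt s+\delta_0)^{p'}(2h+3\sqrt s+\delta_0)^{1-p'},
\end{equation*}
which contradicts Eq.~(\ref{whole}) for small $\delta_0$ and large $\ell$. \done

For fair binary disorder, Eq.~(\ref{whole}) reads $3\sqrt s\,(2h+3\sqrt s)<1$. This includes the model of Ref.~\cite{GF} at every disorder strength. In case (i), every $s<1$ admits binary potentials of nearly maximal entropy with only extended eigenstates. Kotani's theorem therefore has no counterpart for these states.

Let $\nu(0)$ be the winding number of $\det H$ as one flux quantum is threaded through the ring \cite{Gong}. For $h<1-s$ the potential can be switched off without making $H$ singular, so $\nu(0)=1$ for every realization. For binary disorder with $h>1+s$ the hopping can be switched off instead, and $\nu(0)=0$. Corollary~1 gives a fully extended spectrum in both phases. In the next section we find $\nu(0)=1$ with no extended energy at all. This sharpens the observation of Ref.~\cite{KGF} that delocalization is not tied to the spectral transition.

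\section{Minimal Cost of Delocalization}

Almost every realization of a stationary ergodic law has forward shifts that are dense in the support of the law. Fix such a realization. We call a regular energy $E$ \emph{$R$-extended} if the rings built on $\sigma_1\dots\sigma_N$ have, along some sequence $N\to\infty$, eigenvalues $E_N\to E$ with eigenvectors satisfying $R(\psi)\le R$. We call $E$ \emph{extended} if this holds for some finite $R$. Passing to the limit in Eq.~(\ref{psiF}), we find that at an $R$-extended energy
\begin{equation}
|F(w)|\le R+\kappa
\label{bounded}
\end{equation}
for every word $w$ occurring in the support.

We call $E$ \emph{exceptional} if $s=0$ and $|h\sigma-E|$ is constant on $\cS$. The delocalized states of the unidirectional chain in Refs.~\cite{GF,KGF} have exceptional energies, and they require no correlations. At any other regular energy, a single extended state is as costly as the whole spectrum, up to a constant factor.

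\begin{theorem}
Fix $P$, $h$, $s$ and a compact set $Q$ of regular, nonexceptional energies. There is $c>0$ such that every stationary ergodic law $\mu$ on sequences in $\cS$ with an $R$-extended energy in $Q$ satisfies
\begin{equation}
\varepsilon(\mu)\ge\frac{c}{R+1},\qquad\cI(\mu)\ge\frac{2c^2}{(R+1)^2}.
\end{equation}
\end{theorem}

Theorem~1 with $\ell=\lfloor R/K\rfloor$ attains both orders. For the proof we introduce the growth rate per letter, $\Gamma(w)=|w|^{-1}\ln|\Lambda_w|$. The next lemma is in the spirit of known rigidity results for matrix semigroups with constant spectral radius \cite{PV}.

\begin{lemma}
Let $s>0$ and let $E$ be regular. If all concatenations of two words $u$ and $v$ have the same rate $\Gamma$, then
\begin{equation}
\det(M_uM_v-M_vM_u)=0.
\label{comm}
\end{equation}
\end{lemma}

\pf By Lemma~1, $(M_u/\Lambda_u)^m$ converges to a rank-one projector $\mathbf r\mathbf l^T$. By assumption, $(M_v/\Lambda_v)^n(M_u/\Lambda_u)^m$ has spectral radius $1$. Letting $m\to\infty$ gives
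\begin{equation*}
1=\left|\mathbf l^T(M_v/\Lambda_v)^n\mathbf r\right|=|a+bz^n|,\qquad n\ge0.
\end{equation*}
Here $z$ is the ratio of the eigenvalues of $M_v$, with $0<|z|<1$. The coefficient is $b=(\mathbf l^T\mathbf r')(\mathbf l'^T\mathbf r)$, where $\mathbf r'\mathbf l'^T$ projects onto the smaller eigenvalue of $M_v$.

The limit $n\to\infty$ shows that $|a|=1$. Therefore
\begin{equation*}
\bar abz^n+a\bar b\bar z^n+|b|^2|z|^{2n}=0,\qquad n\ge0.
\end{equation*}
Since $|z|^2$ differs from $z$ and $\bar z$, linear independence of geometric sequences forces $b=0$. If $\mathbf l^T\mathbf r'=0$, then $\mathbf r'$ is a common eigenvector of $M_u$ and $M_v$. If $\mathbf l'^T\mathbf r=0$, then $\mathbf r$ is one. In either case the commutator annihilates a nonzero vector. \done

\noindent\textit{Proof of Theorem 2.} Take $\delta_0=\min_Q\delta$. By compactness it suffices to work in a neighborhood of one energy $E\in Q$.

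At this energy there are two words with different rates. For $s=0$ this follows from $E$ being nonexceptional. For $s>0$ it follows from Lemma~3, because two distinct letters give
\begin{equation*}
\det(M_\sigma M_{\sigma'}-M_{\sigma'}M_\sigma)=-sh^2(\sigma-\sigma')^2\ne0.
\end{equation*}
By Lemma~1(a), high powers of the two words, of a common length $L$, have values of $F$ that differ by at least $4\kappa+2$. By continuity they have disjoint neighborhoods $U$ and $U'$, of positive probability under the uncorrelated law, such that $F(u)-F(u')\ge4\kappa+1$ for all $u\in U$ and $u'\in U'$, at all nearby energies. By Eq.~(\ref{add}), replacing $u'$ with $u$ inside any word raises $F$ by at least $1$.

The uncorrelated law on $L$ letters can be sampled as follows. With some probability $\beta>0$ the segment is marked, and a fair bit decides whether it is drawn from the law conditioned on $U$ or on $U'$. Otherwise it is drawn from a residual law. Sample an uncorrelated word $\sigma^0_1\dots\sigma^0_n$ in this way, segment by segment. Draw both candidates for each marked segment, and condition on everything except the bits.

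If $m$ segments are marked, $F$ becomes a function on $\{0,1\}^m$ that increases by at least $1$ in each variable. We now use Erd\H{o}s's argument for the Littlewood-Offord problem \cite{Erdos}. The bit strings for which $F$ lies in a given half-open unit interval form an antichain. By Sperner's theorem their probability is at most $m^{-1/2}$. For $m\ge16$ it follows that $|F|\ge\sqrt m/8$ with probability at least $1/2$. For large $n$ we have $m\ge\beta n/(2L)$ with probability at least $1/2$. Hence there are $c_1>0$ and $n_0$ such that
\begin{equation}
\left\langle|F(\sigma_1^0\dots\sigma_n^0)|\right\rangle\ge c_1\sqrt n,\qquad n\ge n_0.
\label{anti}
\end{equation}

Changing one letter from $\sigma$ to $\sigma'$ multiplies $D_w$ by $1+h(\sigma'-\sigma)g$, where $g$ is a diagonal resolvent element. The same holds for the reverse change, so $F$ moves by at most $\kappa'=\ln(1+2h/\delta_0)$. Coupling $\mu$ to the uncorrelated law and using Eqs.~(\ref{bounded}) and (\ref{anti}), we get
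\begin{equation}
c_1\sqrt n\le R+\kappa+\kappa'\varepsilon(\mu)\,n.
\end{equation}
Choose the least integer $n\ge\max\{n_0,4(R+\kappa)^2/c_1^2\}$. Then $\varepsilon(\mu)\ge c_1/(2\kappa'\sqrt n)\ge c/(R+1)$. The bound on $\cI$ follows from Eq.~(\ref{marton}). \done

Uncorrelated disorder has $\varepsilon=0$. For $s>0$ it therefore has no extended regular energy, in agreement with the picture of Ref.~\cite{Silvestrov}. If in addition $2h<(1-\sqrt s)^2$, the whole spectrum is regular and $\nu(0)=1$. In this regime the disorder of Theorem~1 and the uncorrelated disorder share their winding number and differ on an arbitrarily small fraction of the sites. Yet all states of the first are extended, and the second has no extended energy.

\section{Disorder with Finite Memory}

The construction in Lemma~2 imposes constraints on all length scales. The following result shows that, for $s>0$, constraints of Markov type are insufficient.

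\begin{theorem}
Let $s>0$. Suppose that all concatenations of two distinct words $u$ and $v$ of the same length $n$ occur in the support of a stationary ergodic law. Then at most $4n$ regular energies are extended.
\end{theorem}

\pf At an extended energy, Eq.~(\ref{bounded}) and Lemma~1(a) give $\Gamma=0$ for every concatenation. By Lemma~3 the energy solves Eq.~(\ref{comm}), whose left side is a polynomial in $E$ of degree at most $4n$. It remains to show that this polynomial is not identically zero.

In an eigenbasis of $M_u$, the determinant of the commutator is the squared difference of the two eigenvalues times the product of the off-diagonal entries of $M_v$. We therefore only need to exclude a common eigenvector at large $|E|$.

The letter $\sigma$ acts on the ratio $y$ of successive amplitudes by the injective map $y\mapsto h\sigma-E-s/y$. For $|E|>h+2$ this map sends $\{|y|\ge1\}\cup\{\infty\}$ into its interior, and its inverse does the same for the unit disc. Each word thus has an outer and an inner fixed point, which represent its two eigenvectors.

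The outer fixed point of $u$ equals $hu_n-E+O(1/|E|)$. If it coincides with that of $v$ at large $|E|$, then $u_n=v_n$. We can cancel this last map and repeat the argument, which leads to $u=v$. The inner fixed point obeys $s/y=hu_1-E+O(1/|E|)$, and the same argument applies, starting from the first letter. Since $u\ne v$, there is no common eigenvector. \done

The hypothesis holds for random polymers made of two blocks $w$ and $w'$ with $ww'\ne w'w$: take $u=ww'$ and $v=w'w$. It holds for every irreducible Markov chain of finite order on a finite alphabet with positive entropy, where $w$ and $w'$ are two loops that leave one state by different letters. With $n=2$, it also covers the phase-tailored potentials of Ref.~\cite{KGF} with independent phase increments. In particular, the dimers of Sec.~II.A retain at most eight extended regular energies for any $s>0$.

\section{Generalized Boundary Conditions}

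Multiply both hoppings across the closing bond by $\alpha\in(0,1]$. The periodic continuation of the ring then has one weak bond per period. We include chains with such bonds in the infimum that defines $\delta(E)$. The bounds (\ref{delta}) and (\ref{add}) remain valid, and the transfer matrix over one period still has determinant $s^N$.

Each weak bond divides the solution of the recursion by $\alpha$, so $\alpha^{-k}D_{w^kv}$ replaces $D_{w^kv}$ in the proof of Lemma~1(b). The right side of Eq.~(\ref{corner}) acquires a factor $\alpha^{k-1}$, so the limit is again nonzero. Equation (\ref{psiF}) follows as before for $1\le m\le n\le N$, and the closing condition becomes
\begin{equation}
|F(\sigma_1\dots\sigma_N)-\ln\alpha|\le\kappa.
\end{equation}
The derivation of Eq.~(\ref{final}) now gives
\begin{equation}
R(\psi)\le K\ell+|\ln\alpha|.
\end{equation}
Theorem~1 thus persists, with the same disorder, for every fixed $\alpha>0$. The bound diverges in the open limit $\alpha\to0$.

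\section{Conclusion and Discussion}

We have shown that delocalization in disordered Hatano-Nelson rings need not be restricted to isolated energies. Changing an arbitrarily small fraction of the sites of any bounded uncorrelated potential makes all eigenstates at regular energies extended, for all disorder strengths and nonreciprocities at once. In explicit parameter ranges, which include the unidirectional binary chain, these are all $N$ eigenstates. The smallest defect density that gives an amplitude ratio $e^R$ scales as $1/R$, and the smallest entropy cost as $1/R^2$. With backward hopping, Markov and polymer disorder yield only finitely many extended regular energies.

The results have two limitations. They make no statement about eigenvalues with $\delta(E)=0$, such as the real wings of the spectrum at strong disorder, and our constant $K$ diverges as these are approached. Also, the potential is defined by a pigeonhole selection, and we have not given an efficient way to sample it. Finding such an algorithm, determining the sharp constants in the two cost laws, and extending the construction to higher dimensions remain open problems.

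\end{document}
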